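\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\On}{{\rm O}(n)}
\newcommand{\Ctwo}{C_2^{(1)}}
\newcommand{\plaq}{{\cal P}}
\newcommand{\Rc}{\check{R}}
\newcommand{\rmi}{{\rm i}}

\begin{document}

\title{Holomorphic Parafermions in Loop Models\\ from a Three-Term Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ikhlef and Cardy showed that discrete holomorphicity of a parafermionic
observable selects the integrable weights of the Potts, $\On$ and $\Ctwo$ loop
models, with a spectral parameter linear in the angle of the lattice. We give a
short, self-contained proof. In the last two models the holomorphicity
conditions reduce to the same recurrence, $X_{m-2}+nX_m+X_{m+2}=0$, and the spin
and the weights are read off from its plane-wave solutions. The Yang-Baxter
equations then follow, for the three models together, by counting zeros.
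\end{abstract}

\section{Introduction}
\label{sec:intro}

A parafermionic observable of a loop model counts curves ending at a given point,
with a phase proportional to their winding. For special Boltzmann weights it
obeys a lattice form of Cauchy's theorem. We call a function $F$ on the midpoints
of the edges {\it discretely holomorphic} at a plaquette $\plaq$, with corners
$z_0,z_1,z_2,z_3,z_4=z_0$ in anticlockwise order, if
\begin{equation} \label{eq:holo}
  \sum_{j=0}^{3} (z_{j+1}-z_j)\, F\Big(\frac{z_j+z_{j+1}}{2}\Big)=0\,.
\end{equation}

Extending work of Smirnov~\cite{smirnov} and of Riva and Cardy~\cite{riva-cardy},
Ikhlef and Cardy~\cite{IC} imposed \eqref{eq:holo} on three models on a rhombic
lattice, and obtained linear systems for the weights. For the $\On$ and $\Ctwo$
models they removed the dependent equations, evaluated a $6\times6$ and a
$5\times5$ determinant to fix the spin, and solved for the weights. They then
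recognised these as the solutions of the Yang-Baxter equations found
in~\cite{nienhuis,WN}.

This coincidence has since been studied in several ways. For the Potts and $\On$
models, Alam and Batchelor~\cite{AB} extract the Yang-Baxter equations (six
families of cubic identities in the $\On$ case) from contour sums around a
hexagon. For the same two models, Ikhlef, Weston, Wheeler and
Zinn-Justin~\cite{IWWZ} identify the observables with conserved currents of
quantum affine algebras. Fendley~\cite{fendley} builds such currents from braided
tensor categories.

The proof given here needs no determinants, cubic identities or representation
theory. Its main point is that a curve which crosses a plaquette and comes back
to it winds exactly as if its tip had slid along the boundary of the plaquette.
Consequently the equations for the different external connectivities are shifts
of a single equation with constant coefficients, which is solved by inspection.

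The closest earlier calculation is in the appendix of Glazman's
paper~\cite{glazman}, where the combinations called $X_1$ and $X_3$ below are used
to solve the system at $n=0$. The matrix of our recurrence is a small Gram matrix
of the periodic Temperley-Lieb algebra (see~\cite{MDSA}), although we do not use
this fact. Grouping the terms of \eqref{eq:holo} by external connectivity is the
method of \cite{smirnov,riva-cardy,IC}, and our treatment of the Potts model is
essentially theirs. For the Yang-Baxter equations we use interpolation in the
spectral parameter, a standard device~\cite{baxter,MDP}, together with the braid
limit of two-colour models~\cite{GP} and Kauffman's rule for a
crossing~\cite{kauffman}. What we need of these ideas is proved below.

Section~\ref{sec:models} states the result and proves the winding rule.
Sections~\ref{sec:potts} and~\ref{sec:two} solve the holomorphicity conditions,
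and Section~\ref{sec:YB} proves the Yang-Baxter equations.

\section{The loop models and their observables}
\label{sec:models}

Let $\Omega$ be a simply connected union of finitely many rhombic plaquettes with
unit sides. A plaquette has angles $\alpha$ and $\pi-\alpha$, which may vary from
one plaquette to another. It carries a {\it tile}, made of curves that meet its
sides perpendicularly at their midpoints. An arc is of type~1 if it goes round a
corner of angle $\alpha$, and of type~2 if it goes round a corner of angle
$\pi-\alpha$. The tiles and their real weights are as follows.
\begin{itemize}
\item {\it Self-dual Potts model:} two arcs of type $i$ (weight $w_i$).
\item {\it $\On$ model:} no curve ($t$), one arc of type $i$ ($u_i$), one line
  joining opposite sides ($v$), or two arcs of type $i$ ($w_i$).
\item {\it $\Ctwo$ model}, whose curves are black or grey: two arcs of type $i$
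  with different colours ($u_i$) or the same colour ($w_i$), or two crossing
  lines with different colours ($v$).
\end{itemize}
The weight $W(G)$ of a configuration $G$ is the product of its tile weights,
times $n$ for each closed loop. In the Potts model $n=\sqrt Q$. As boundary
condition we allow any fixed family of arcs outside $\Omega$, curves of the same
colour being disjoint.

Fix an origin $O$ and the directions in which curves leave it. The observable of
real spin $s$ is, up to normalisation,
\begin{equation}
  F_s(z)=\sum_G W(G)\, e^{-\rmi s\theta(z)}\,.
\end{equation}
In the Potts model, $G$ has a marked loop through $O$ and $z$, whose constant
factor $n$ we omit, and $\theta(z)$ is its winding from $O$ to $z$. In the $\On$
model, $G$ has an open strand from $O$ to $z$, with winding $\theta(z)$. In the
$\Ctwo$ model, a black and a grey strand run from $O$ to $z$, and $\theta(z)$ is
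the sum of their windings.

If $O$ is on the outer boundary, the winding of a curve is the angle through
which its tangent turns, counted anticlockwise. If $O$ is in the bulk, a branch
cut is also needed, as Section~\ref{sec:potts} will show. We draw a cut from $O$
to infinity and subtract from the winding $4\pi$ times the net number of
anticlockwise crossings of the cut. Throughout, $\plaq$ is any plaquette disjoint
from the cut. A boundary origin is placed just outside $\Omega$, with a cut that
avoids $\Omega$ and all curves, so in that case there is no correction and every
plaquette is allowed.

Freeze the configuration outside $\plaq$, and require the corresponding terms of
\eqref{eq:holo} to cancel. After removing a common factor, this is a linear
equation for the weights of $\plaq$. As in~\cite{IC}, the
{\it holomorphicity conditions} are these equations for all external
connectivities. They imply \eqref{eq:holo} for $F_s$. Put
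\begin{equation}
  \varphi=\nu\alpha\,,\quad \rho=\nu\pi\,,\quad \varphi'=\rho-\varphi\,,
  \qquad \text{where}\quad \nu=\tfrac12(1-s)\,,\ \ 1-s\,,\ \ 1-2s
\end{equation}
in the Potts, $\On$ and $\Ctwo$ models respectively. For the Potts model, consider
the spin relation and weights
\begin{equation} \label{eq:potts}
  n=\pm2\cos\rho=\pm2\sin\frac{\pi s}{2}\,,\qquad
  w_1=\sin\varphi'\,,\quad w_2=\pm\sin\varphi\,.
\end{equation}
For the other two models, the spin relation is that, for some real $\eta$,
\begin{equation} \label{eq:spin}
  n=-2\cos2\eta\,,\qquad e^{3\rmi\eta}=e^{-2\pi\rmi s}\,,
\end{equation}
and the weights are (with $t$ occurring only in the $\On$ model)
\begin{equation} \label{eq:weights}
\begin{aligned}
  u_1&=\sin\eta\,\sin\varphi'\,, & w_1&=\sin(\eta-\varphi)\sin\varphi'\,,
    & v&=\sin\varphi\,\sin\varphi'\,,\\
  u_2&=\sin\eta\,\sin\varphi\,, & w_2&=\sin(\eta-\varphi')\sin\varphi\,,
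    & t&=v+\sin\eta\,\sin\rho\,.
\end{aligned}
\end{equation}

\medskip\noindent{\bf Theorem} (Ikhlef and Cardy~\cite{IC}).
{\it In each of the three models:
\begin{enumerate}[(i)]
\item If the spin relation holds, the weights above satisfy the holomorphicity
  conditions, so $F_s$ is discretely holomorphic.
\item Conversely, let $\sin\varphi\sin\varphi'\neq0$. If the holomorphicity
  conditions have a non-zero real solution, the spin relation holds. The solution
  is unique up to a factor, provided $n\ne0$ in the Potts model and $n^2\neq1$ in
  the other two.
\item If the spin relation holds, the weights above satisfy the Yang-Baxter
  equations, with spectral parameter $\varphi=\nu\alpha$.
\end{enumerate}}

Since $n$ fixes $\eta$ only up to sign and modulo $\pi$, the relation
\eqref{eq:spin} is equivalent to the condition $\cos4\pi s=\cos6\eta$
of~\cite{IC}. That paper uses other conventions for angles: its linear systems
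are ours after $s\to-s$ and a change of sign of its parameter $\mu$, which shifts
$\varphi$ by a constant. (Its $\On$ weights contain misprints, as noted
in~\cite{glazman}.) Its additional solutions with $v=0$ are recovered at the end
of Section~\ref{sec:two}.

Label the sides of $\plaq$ anticlockwise by integers, with $j$ and $j+4$ naming
the same side. Let $\psi_j$ be the argument of the outward normal of side $j$,
chosen to increase with $j$ and to satisfy $\psi_{j+2}=\psi_j+\pi$. The vector
multiplying side $j$ in \eqref{eq:holo} is $\rmi e^{\rmi\psi_j}$. A curve that
crosses $\plaq$ from side $j$ to side $k$, where $j<k<j+4$, turns by
$\psi_k-\psi_j-\pi$.

\medskip\noindent{\bf Lemma} (winding rule).
{\it Suppose that a strand from $O$ first reaches $\plaq$ at side $q$, crosses it
to side $r$, and next reaches $\plaq$ at side $p$. Choose the labels so that $r$
lies between $q$ and $p$, and $|p-q|<4$. Then the winding gained between the two
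arrivals is $\psi_p-\psi_q$.}

\medskip\noindent{\it Proof.}
By reflection we may assume $q<r<p$. The crossing contributes
$\psi_r-\psi_q-\pi$, so we must show that the external arc contributes
$\psi_p-\psi_r+\pi$. Close this arc into a simple curve $C$ by following
$\partial\plaq$ clockwise from $p$ to $r$. The added part, with its two right
angles, turns by $\pi-(\psi_p-\psi_r)$. The strand from $O$ to side $q$ avoids
$C$, so $O$ and the interior of $\plaq$ lie on the same side of $C$. If they are
outside, $C$ turns by $2\pi$ and has no net crossing of the cut. If they are
inside, $C$ turns by $-2\pi$ and has net crossing number $-1$. In both cases its
winding is $2\pi$, which gives the claim. \hfill$\square$

\section{The self-dual Potts model}
\label{sec:potts}

Freeze the configuration outside $\plaq$. There are no terms unless the marked
loop visits $\plaq$. Its first entrance and last exit are then through adjacent
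sides, because the external arc joining the other two sides cannot cross it. A
reflection only conjugates the resulting equation, so let these be sides $0$
and $1$ respectively. Suppose first that the angle between them is $\alpha$.

Let $\vartheta$ be the winding counted from the first entrance. Up to a common
factor, each exit from $\plaq$ contributes
$e^{\rmi\vartheta}e^{-\rmi s\vartheta}=e^{2\rmi\nu\vartheta}$ to \eqref{eq:holo},
and each entrance contributes $-e^{2\rmi\nu\vartheta}$. With the tile $w_1$, the
marked loop passes sides $0,1$ with $\vartheta=0,-\alpha$, and another loop is
closed. With the tile $w_2$, it passes sides $0,3,2,1$ with
$\vartheta=0,\pi-\alpha,-\pi,-\alpha$, the third value coming from the Lemma. The
condition is therefore
\begin{equation} \label{eq:potts-sum}
  n w_1\big({-1}+e^{-2\rmi\varphi}\big)
  +w_2\big({-1}+e^{2\rmi\varphi'}-e^{-2\rmi\rho}+e^{-2\rmi\varphi}\big)=0\,.
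\end{equation}
Multiplying by $e^{\rmi\varphi}/2\rmi$, and using
$\sin(2\rho-\varphi)-\sin\varphi=2\cos\rho\sin\varphi'$, we obtain the first of
\begin{equation}
  n\,(w_1\sin\varphi)=2\cos\rho\,(w_2\sin\varphi')\,,\qquad
  n\,(w_2\sin\varphi')=2\cos\rho\,(w_1\sin\varphi)\,.
\end{equation}
The second is the case of angle $\pi-\alpha$. The two bracketed quantities can be
non-zero only if $n=\pm2\cos\rho$, and if $n\neq0$ their ratio is then $\pm1$.
This proves (i) and (ii) for the Potts model.

If $O$ is in the bulk, the external arc from side $3$ to side $2$ may go round
it. Without the cut, the last two terms of \eqref{eq:potts-sum} would then be
multiplied by $e^{-4\pi\rmi s}$, and the cancellation would fail for generic $s$.

\section{The $\On$ and $\Ctwo$ loop models}
\label{sec:two}

We treat the two models together, calling a midpoint of the $\On$ model black if
it is occupied and grey if it is empty. The frozen external configuration gives a
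colour to each side of $\plaq$. A term of \eqref{eq:holo} is a choice of a side
$z$ and of a tile that matches these colours everywhere except at $z$. Every tile
has an even number of black sides. So there are no terms unless three sides have
one colour, called {\it major}, and the fourth has the other, called {\it minor}.
Label the minor side $0$. Suppose first that the angle between sides $0$ and $1$
is $\alpha$, so that after a rotation
\[
  (\psi_0,\psi_1,\psi_2,\psi_3)=(-\pi,\,-\alpha,\,0,\,\pi-\alpha)\,.
\]

Assume for now that the major sides are not empty. Outside $\plaq$, the major
strand runs from $O$ to a side $q\in\{1,2,3\}$, and an arc joins the other two
major sides. Every admissible tile also joins two of the sides $1,2,3$. Call the
remaining one $p$. The major strand arrives at $p$, with winding $\theta_p$ say,
and there are two possibilities.
\begin{itemize}
\item $z=p$. The major strand stops. The minor strand, if there is one, crosses
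  from side $0$ to side $p$ and turns by $\psi_p$. The tile has weight
  $u_1,v,u_2$ for $p=1,2,3$.
\item $z=0$. The minor strand stops. The major strand crosses from side $p$ to
  side $0$ and turns by $-\psi_p$. The tile has weight $w_1,w_2$ for $p=1,3$, and
  $p=2$ is impossible.
\end{itemize}
Including $e^{\rmi\psi_z}$ and dropping a common factor, the phase of the term is
$e^{-\rmi s(\theta_p-\psi_p)}e^{\rmi\nu\psi_p}$ in the first case and
$-e^{-\rmi s(\theta_p-\psi_p)}$ in the second. Apart from closed loops, the terms
with a given $p$ thus add up to $e^{-\rmi s(\theta_p-\psi_p)}X_p$, where
\begin{equation} \label{eq:X}
  X_1=u_1e^{-\rmi\varphi}-w_1\,,\qquad X_2=v\,,\qquad
  X_3=u_2e^{\rmi\varphi'}-w_2\,.
\end{equation}

If $p=q$, the tile closes a loop, which gives a factor $n$. If $p\neq q$, the
strand goes from $q$ to $p$ by way of the third major side. By the Lemma
$\theta_p-\psi_p=\theta_q-\psi_q$, provided that $p$ is relabelled so as to lie
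two places from $q$ in the list $\dots,-2,-1,1,2,3,5,6,\dots$ of major sides.
Moving three places along this list adds $2\pi$ to $\psi$. Hence, if we extend
\eqref{eq:X} by
\begin{equation} \label{eq:twist}
  X_{m+3}=e^{-2\pi\rmi s}X_m\,,
\end{equation}
the holomorphicity condition for the side $q$ is
\begin{equation} \label{eq:rec}
  X_{q-2}+nX_q+X_{q+2}=0\,.
\end{equation}

If the major sides are empty, which happens only in the $\On$ model, the strand
stops at side $0$ or crosses $\plaq$ once. The condition is then
\begin{equation} \label{eq:t}
  t=u_1e^{-\rmi\varphi}+v+u_2e^{\rmi\varphi'}\,.
\end{equation}
Finally, if the angle between sides $0$ and $1$ is $\pi-\alpha$, the two types of
arc are exchanged, and so are $\varphi$ and $\varphi'$. This replaces $X_m$ by
$\overline{X_{4-m}}$, and only conjugates the equations. So \eqref{eq:rec} and,
for the $\On$ model, \eqref{eq:t} are all the holomorphicity conditions.

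The sequences obeying \eqref{eq:twist} have as a basis the three plane waves
$e^{\rmi m\eta}$ with $e^{3\rmi\eta}=e^{-2\pi\rmi s}$. The left-hand side of
\eqref{eq:rec} multiplies such a wave by $n+2\cos2\eta$. Therefore a non-zero
solution $X$ exists exactly when \eqref{eq:spin} holds, and the plane-wave
solution reads
\begin{equation} \label{eq:wave}
  u_1e^{-\rmi\varphi}-w_1=v\,e^{-\rmi\eta}\,,\qquad
  u_2e^{\rmi\varphi'}-w_2=v\,e^{\rmi\eta}\,.
\end{equation}
The weights \eqref{eq:weights} satisfy \eqref{eq:wave} and \eqref{eq:t}, by three
applications of the sine rule in the form
\[
  e^{-\rmi b}\sin a-e^{-\rmi a}\sin b=\sin(a-b)\,,
\]
with $(a,b)=(\eta,\varphi)$, $(-\eta,-\varphi')$ and $(-\varphi',\varphi)$. This
proves (i).

If $\sin\varphi\sin\varphi'\ne0$, real weights are determined linearly by $X$,
through \eqref{eq:X} and \eqref{eq:t}. Non-zero weights thus give a non-zero $X$,
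and \eqref{eq:spin} follows. Two different waves $\eta$ and $\eta\pm2\pi/3$ give
the same $n$ only if $4\eta\equiv\mp4\pi/3$ modulo $2\pi$, and then
$n^2=2+2\cos4\eta=1$. For $n^2\neq1$, therefore, $X$ is a single wave, fixed by
the real number $X_2=v$. This proves (ii).

The further $\On$ solutions of~\cite{IC} arise by setting $v=0$ and discarding
the equation $q=2$. (On the square lattice, a curve that turns in every plaquette
cannot join opposite sides of $\plaq$.) What remains is
\[
  nX_1+X_3=X_1+nX_3=0\,,\qquad t=u_1e^{-\rmi\varphi}+u_2e^{\rmi\varphi'}\,.
\]
For $n=1$ and every $s$, this is solved by the six-vertex weights
$u_1=\sin\varphi'$, $u_2=\sin\varphi$, $t=w_1+w_2=\sin\rho$. For $n^2\ne1$ it
forces $X_1=X_3=0$, so a non-zero solution needs $\sin\varphi\sin\varphi'=0$. This
holds for all $\alpha$ only if $s=1$, and then the solutions are $w_i=u_i$,
$t=u_1+u_2$.

\section{The Yang-Baxter equations}
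\label{sec:YB}

Draw a plaquette with its corners of angle $\alpha$ at the left and right, so
that it has two lower and two upper sides. Let $\Rc(\varphi)$ be the formal sum
of its tiles with the weights \eqref{eq:potts} or \eqref{eq:weights}. Diagrams
are multiplied by stacking. Mismatched colours give zero, each closed loop gives
$n$, and only the colours and connections of the outer midpoints are retained.
Writing $\Rc_j$ for $\Rc$ in positions $j,j+1$, we must prove that, for all real
$x$ and $y$,
\begin{equation} \label{eq:YB}
  \Rc_1(x)\,\Rc_2(x+y)\,\Rc_1(y)=\Rc_2(y)\,\Rc_1(x+y)\,\Rc_2(x)\,.
\end{equation}
In \eqref{eq:potts} we may take the upper sign, since $\rho\to\rho+\pi$ turns the
lower sign into the upper one and changes $\Rc$ only by an overall sign. By
continuity in $s$, with $\eta$, $\rho$ and $n$ varying accordingly, we may assume
$n\sin\rho\neq0$.

Three properties can be read off from the weights. First, $\Rc(0)$ is a multiple
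of the identity. Second, a quarter turn takes $\Rc(\varphi)$ to
$\Rc(\rho-\varphi)$. Third, for the weights \eqref{eq:weights}, the coefficient of
$e^{2\rmi\varphi}$ in $\Rc(\varphi)$ is $\frac14e^{-\rmi\rho}B$, where $B$ has
weights
\begin{equation} \label{eq:B}
  u_1=u_2=0\,,\quad t=v=1\,,\quad w_1=A\,,\quad w_2=A^{-1}\,,
  \qquad A=-e^{-\rmi\eta}\,.
\end{equation}

\paragraph{The inversion relation.}
We first show that
\begin{equation} \label{eq:inv}
  \Rc(\varphi)\Rc(-\varphi)=w_1(\varphi)\,w_1(-\varphi)\,1\,.
\end{equation}
Put $S=w_1+nw_2$. In the Potts model, $\Rc=w_11+w_2E$ with $E^2=nE$. It acts as
$w_1$ on the idempotent $1-E/n$ and as $S$ on $E/n$. Since
$S(\varphi)=\sin(\rho+\varphi)=w_1(-\varphi)$, we have \eqref{eq:inv}.

In the other two models, put $h=\sin^2\varphi$, so that
\begin{equation} \label{eq:scalar}
  w_1(\varphi)\,w_1(-\varphi)=(\sin^2\eta-h)(\sin^2\rho-h)\,.
\end{equation}
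When the two lower sides have different colours,
$\Rc=\sin\varphi'\,(\sin\eta+\Pi\sin\varphi)$, where $\Pi$ exchanges the colours.
As $\Pi^2=1$, the product in \eqref{eq:inv} equals \eqref{eq:scalar}.

When they have the same colour, $\Rc-w_11$ is a combination of diagrams made of a
cap and a cup, where grey caps and cups are empty in the $\On$ model. The same is
then true of the difference between the two sides of \eqref{eq:inv}. Since
$n\neq0$, it suffices to test \eqref{eq:inv} on the black cup and the grey cup. On
these, $\Rc$ acts by the matrix
\[
  M=\begin{pmatrix} S & u_2\\ nu_2 & t\end{pmatrix}\quad\text{for }\On\,,
  \qquad
  M=\begin{pmatrix} S & nu_2\\ nu_2 & S\end{pmatrix}\quad\text{for }\Ctwo\,.
\]
We have
\begin{equation} \label{eq:S}
  S(\varphi)=\sin\eta\,\sin\rho-\sin\varphi\,\sin(\varphi+3\eta-\rho)\,.
\end{equation}
Indeed both sides have the form $c+{\rm Re}(c'e^{2\rmi\varphi})$, they agree at
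$\varphi=0$, and they have the same $c'$ because $A+nA^{-1}=e^{3\rmi\eta}$.

By \eqref{eq:spin}, $3\eta-\rho$ is congruent modulo $2\pi$ to $\rho$ in the $\On$
model and to $\pi$ in the $\Ctwo$ model. In both cases, then, the lower right
entry of $M(\varphi)$ is $S(-\varphi)$. As $u_2$ is odd,
$M(\varphi)M(-\varphi)$ is the scalar $S(\varphi)S(-\varphi)-M_{12}M_{21}$. By
\eqref{eq:S}, this is a monic quadratic in $h$ with constant term
$\sin^2\eta\sin^2\rho$. It vanishes at $h=\sin^2\rho$, because the two rows of
$M(\rho)$ are equal. Hence it equals \eqref{eq:scalar}, and \eqref{eq:inv} is
proved.

\paragraph{Eight zeros.}
The left-hand side of \eqref{eq:YB} is a hexagon made of three plaquettes. View
each plaquette with the centre of the hexagon at its lowest corner. By the
quarter-turn rule their parameters are
\[
  (\xi_1,\xi_2,\xi_3)=(x,\ \rho-x-y,\ y)\,.
\]
Equation \eqref{eq:YB} says that this hexagon is invariant under a half turn, so
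its validity is unaffected by a cyclic permutation of the $\xi_i$. It is trivial
for $\xi_1=0$, and it follows from \eqref{eq:inv} for $\xi_2=\rho$. It therefore
holds whenever some $\xi_i$ is $0$ or $\rho$.

Fix a generic $y$ and a diagram, and let $D(x)$ be the coefficient of this diagram
in the difference between the two sides of \eqref{eq:YB}. Then
$D(x)=\sum_{k=-4}^4d_ke^{\rmi kx}$, and we have just shown that $D$ vanishes at
\[
  x=0\,,\quad \rho\,,\quad -y\,,\quad \rho-y\,.
\]
These points are distinct modulo $\pi$. Moreover $D(x+\pi)=\pm D(x)$. This is
clear in the Potts model. In the other two, a shift by $\pi$ changes the signs of
$u_1$ and $u_2$ only, that is, of the tiles whose opposite sides have different
colours. On both sides of \eqref{eq:YB}, the two plaquettes that depend on $x$
form a strip joining the same two opposite sides of the hexagon. So the total
sign depends only on whether those two sides have the same colour. Thus $D$ has
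eight zeros modulo $2\pi$.

\paragraph{The leading coefficient.}
It remains to show that $d_4=0$. Then $e^{4\rmi x}D(x)$ is a polynomial in
$e^{\rmi x}$ of degree at most seven with eight zeros, so it vanishes. In the
Potts model $d_4=0$ trivially. In the other two, $d_4$ is a multiple of a
coefficient of $B_1B_2\Rc_1(y)-\Rc_2(y)B_1B_2$. It therefore suffices to prove
$B_1B_2T_1=T_2B_1B_2$ for every tile $T$.

By \eqref{eq:B}, $B$ is a crossing of two lines that keep their colours. Lines of
different colours, and empty lines, ignore each other. A crossing of two curves
of the same colour is replaced by its two smoothings, with weights $A$ and
$A^{-1}$. The required identity says that a line can be moved across $T$. Only
the curves of $T$ with the colour of the line matter. Along a curve that joins a
lower side to an upper side, the crossing simply slides. A cap or a cup is
crossed twice, which gives four smoothings. One of them, with weight $1$, is the
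diagram in which the line avoids the cap or cup. The other three give a single
diagram, with total weight $A^2+n+A^{-2}=0$. Hence $d_4=0$.

This proves \eqref{eq:YB} for generic $y$, and for all $y$ by continuity, which
completes the proof of (iii).

\section{Summary}

The winding rule turns the holomorphicity conditions of the $\On$ and $\Ctwo$
models into one recurrence on a twisted cycle of length three. The twist is set
by the spin, and the loop weight selects a plane wave. This accounts for the
factor $3$ in the spin relation, and for the fact that the two models share the
formulae \eqref{eq:weights}. Integrability follows from the inversion relation,
the symmetry of the hexagon and the identity $A^2+n+A^{-2}=0$. All of these are
exact statements on the lattice. We have not addressed the interpretation of the
observables in the scaling limit, which is discussed heuristically in~\cite{IC}.

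\end{document}
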